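\documentclass[aps,prl]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Kinetics of Merging and Splitting Vortex Loops. All Stationary
Solutions of the Rate Equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate equation for fusion and breakdown of vortex loops in HeII has the
exact solution $n(l)=Cl^{-5/2}$ found by Nemirovskii. We determine all of its
nonnegative stationary solutions, without any ansatz. The flux of length toward
small loops cannot exceed an explicit maximum. For each smaller flux there are,
up to dilation, exactly three solutions: two power laws and a crossover between
them. For each flux toward large loops the power law is the only solution. We
also treat the nonlinear evolution. Of the two power laws with the same flux,
the lower one attracts and the upper one is a sharp threshold. In particular,
the state in which the two mutual fluxes cancel is unstable and marks the onset
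of formation of infinite lines.
\end{abstract}

\maketitle

Vortex filaments in superfluid helium, cosmic strings and highly excited
fundamental strings all form networks of loops which merge and split when they
cross. Feynman suggested that repeated splitting carries the length of a vortex
tangle to ever smaller loops \cite{Feynman}. Fusion works in the opposite
direction. To decide which process wins one needs the steady states of the loop
kinetics, and one has to know which of them is actually reached.

Copeland, Kibble and Steer \cite{CKS} introduced a rate equation for the number
$n(l)dl$ of loops of length $l$ per unit volume. With a regularized breakdown
rate obeying detailed balance they found equilibria behaving as
$l^{-5/2}e^{-\beta l}$, whose stability was then studied numerically
\cite{MSS}. Similar equilibria and their linear perturbations occur for
fundamental strings \cite{Frey}. For the scale invariant rates describing HeII
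there is no detailed balance. Nemirovskii \cite{N06,N08} showed by the Zakharov
transformation that $n=Cl^{-5/2}$ is nevertheless an exact solution. He computed
its two opposite fluxes numerically and fixed $C$ by equating them. This method
tests only power laws and says nothing about stability. Other solutions cannot
be dismissed, since even pure coagulation has, for some kernels, constant flux
solutions which are not power laws \cite{FLNV}. For other
coagulation--fragmentation rates there are existence theorems \cite{Laurencot}
and detailed studies of special models \cite{DLP,TV}. We know of no
classification or stability theorem for the equation of \cite{N06}.

The gain and loss terms of that equation diverge separately on $l^{-5/2}$. We
therefore combine them by means of a smooth test function $\phi$ with compact
support in $(0,\infty)$:
\begin{equation}
\frac{d}{dt}\int\phi\,n\,dl=\iint\Delta\phi\,
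\bigl[A\,n(l_1)n(l_2)-B\,n(l_1+l_2)\bigr]dl_1dl_2,\qquad
\Delta\phi=\phi(l_1+l_2)-\phi(l_1)-\phi(l_2),
\label{rate}
\end{equation}
\begin{equation}
A=a\,l_1l_2,\qquad B=b\,\frac{l_1+l_2}{l_1^{3/2}},\qquad
a=\frac{b_mV_l}{2},\qquad b=\frac{b_sV_l}{2\xi_0^{3/2}}.
\label{AB}
\end{equation}
Here $V_l$ is the velocity of the lines, $\xi_0$ is their persistence length,
and $b_m,b_s$ are numbers. The common factor $1/2$ sets the unit of time and
matches the flux formula of \cite{N06}. As in that solution, no cut-off is
imposed. By a distribution we mean any nonnegative measure on $(0,\infty)$ with
\begin{equation}
\int\min(l,l^2)\,n\,dl<\infty ,
\label{adm}
\end{equation}
which is needed for absolute convergence of the fusion integral. The length in
loops longer than $l$, and the amplitude at scale $l$, are
\[
\mathcal L(l)=\int_l^\infty l'n(l')\,dl',\qquad
\mathcal C(l)=\tfrac12\sqrt l\,\mathcal L(l).
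\]
For $n=Cl^{-5/2}$ we have $\mathcal C\equiv C$. The flux of length toward large
loops in this state will turn out to be
\begin{equation}
J(C)=4\pi aC^2-8\ln2\;bC .
\label{J}
\end{equation}
Thus the numerical constants $12.555$ and $5.545$ of \cite{N06,N08} stand for
$4\pi$ and $8\ln2$; the first is known from pure aggregation \cite{CRZ}. The
roots of $J(C)=P$ are
\begin{equation}
C_\pm=\frac{C_*}{2}\Bigl(1\pm\sqrt{1+P/P_{\max}}\Bigr),\qquad
C_*=\frac{2\ln2}{\pi}\frac ba,\qquad
P_{\max}=\frac{4\ln^22}{\pi}\frac{b^2}{a}.
\label{Cpm}
\end{equation}
We prove the following two statements.

\medskip\noindent\textbf{A.} \textit{Every stationary distribution has a real
analytic density and a constant flux $P\ge-P_{\max}$. For $P>0$ and for
$P=-P_{\max}$ the only one is $C_+l^{-5/2}$. For $-P_{\max}<P\le0$ they are
exactly}
\begin{equation}
C_-l^{-5/2},\qquad C_+l^{-5/2},\qquad l^{-5/2}f_P(l/l_*)\quad(l_*>0),
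\label{list}
\end{equation}
\textit{with a single profile $f_P$, for which $f_P(0+)=C_+$ and
$f_P(\infty)=C_-$. For $P=0$, when $C_-=0$, this crossover has an exponential
cut-off: $\int_{l_*}^\infty e^{\beta l}n\,dl<\infty$ for some $\beta>0$.}

\medskip
A time-dependent solution is one which obeys (\ref{rate}) integrated in time,
with the integral (\ref{adm}) continuous in $t$. Its flux $P_\infty$ at
$l=\infty$ is defined after (\ref{cont}). Negative $P_\infty$ means pumping at
the largest scales, and positive $P_\infty$ means formation of infinite lines.

\medskip\noindent\textbf{B.} \textit{Let $-P_{\max}<P\le0$.}

(B1) \textit{If $\mathcal C(l,0)\le C_+$ for all $l$, there is a solution for
all $t\ge0$ with $P_\infty=P$.}

(B2) \textit{If $\limsup_{l\to0}\mathcal C(l,0)<C_+$, every global solution
with $P_\infty=P$ satisfies $\mathcal C(l,t)\to C_-$ as $t\to\infty$ and
$lt^2\to\infty$. For $P=0$ it suffices that $P_\infty\ge0$.}

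(B3) \textit{For each $C>C_+$ there is a number $\Theta$ such that, if
$\mathcal C(l,0)\ge C$ on some interval $l_0\le l\le\Theta l_0$, no global
solution has $P_\infty\le P$.}

\medskip
{\large Flux of Length.} Put $\varphi=\phi/l$. Then
$\Delta\phi=\int\varphi'(l)\,m_l\,dl$ with
\[
m_l=(l_1\mathbf 1_{l_1<l}+l_2\mathbf 1_{l_2<l})\,\mathbf 1_{l<l_1+l_2}.
\]
The right side of (\ref{rate}) is therefore $\int\varphi'P\,dl$, where
$P(l)=P_f(l)-P_b(l)$ and
\[
P_f=\iint m_lA\,n(l_1)n(l_2)\,dl_1dl_2,\qquad
P_b=\iint m_lB\,n(l_1+l_2)\,dl_1dl_2 .
\]
Now $\varphi'$ is an arbitrary test function with zero integral. So
(\ref{rate}) says that, for almost all $l$,
\begin{equation}
\mathcal L(l,t)-\mathcal L(l,0)=\int_0^tP(l,t')\,dt'-\Lambda(t)
\label{cont}
\end{equation}
with $\Lambda$ independent of $l$. Letting $l\to\infty$ identifies $\Lambda$ as
the length which has passed to infinity. We set $P_\infty=d\Lambda/dt$; thus
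$P_\infty\ge P$ means that $\Lambda-Pt$ is nondecreasing. A distribution is
stationary exactly when $P(l)$ is constant almost everywhere.

We use the Bernstein transform, as was done for other kernels in
\cite{MP,DLP,TV}. With $p=e^x$ and $e_p(l)=e^{-pl}-1+pl$, let
\[
\psi(p)=\int(1-e^{-pl})\,l\,n\,dl,\qquad
\Phi(p)=\int e_p\,n\,dl=\int_0^p\psi\,dp',
\]
\begin{equation}
w(x)=\frac{\psi(p)}{2\sqrt{\pi p}}
=\int_0^\infty\mathcal C(r/p)\frac{e^{-r}}{\sqrt{\pi r}}\,dr .
\label{w}
\end{equation}
The function $w$ determines $n$. Large $x$ corresponds to small loops, and a
dilation of $\mathcal C$ is a translation of $w$. Differentiation under the
integral gives $|w'|\le w/2$ and $|w^{(m)}|\le\mathrm{const}_m\,w$.

For $\phi=e_p$ we have $\Delta\phi=(1-e^{-pl_1})(1-e^{-pl_2})$ and
$\varphi'(l)=\int_0^pqe^{-ql}dq>0$. By Tonelli's theorem
$\int\varphi'P_f\,dl=a\psi^2$ and $\int\varphi'P_b\,dl=bF$, where
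\begin{equation}
F(p)=\int l\,n\,dl\int_0^l\frac{(1-e^{-pl_1})(1-e^{-p(l-l_1)})}{l_1^{3/2}}\,dl_1
\le2\sqrt{\pi p}\,\psi(p).
\label{F}
\end{equation}
In particular $P_f$ and $P_b$ are locally integrable, which justifies the
manipulations above.

\medskip
{\large Transformation of the Collision Integral.} The main observation is that
$F$ is a convolution in $x$ with a monotone kernel:
\begin{equation}
F=4p\,Kw,\qquad
Kv(x)=2\ln2\;v(x)+\int_{-\infty}^\infty\kappa(y)\,[v(x+y)-v(x)]\,dy,
\label{K}
\end{equation}
\begin{equation}
\kappa(y)=\frac1{e^{-y}-1}+\frac{\mathbf 1_{y>0}}{\sqrt{1-e^{-y}}}=
\begin{cases}\sum_{j\ge1}e^{jy},&y<0,\\
-\sum_{j\ge1}(1-c_j)e^{-jy},&y>0,\end{cases}
\qquad c_j=\binom{2j}{j}4^{-j}.
\label{kappa}
\end{equation}
The kernel is $O(1/|y|)$ at zero and $O(e^{-|y|})$ at infinity. Since $c_j<1$,
the series show that
\begin{equation}
\kappa'>0,\qquad\kappa'-\kappa>0\qquad(y\ne0).
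\label{signs}
\end{equation}
Termwise integration, with $\sum_{j\ge1}c_j/j=2\ln2$, gives
$Ke^{sx}=k(s)e^{sx}$ for $|\mathrm{Re}\,s|<1$, where
\begin{equation}
k(s)=\pi\cot\pi s+\sqrt\pi\,\frac{\Gamma(-s)}{\Gamma(\frac12-s)},\qquad
k(-\tfrac12)=\pi,\quad k(0)=2\ln2,\quad k(\tfrac12)=0 .
\label{k}
\end{equation}
To prove (\ref{K}), first take $n=\delta(l-1)$. For imaginary $s\neq0$ we have
$\int we^{-sx}dx=-\Gamma(-s-\frac12)/(2\sqrt\pi)$ and
\[
\int\frac Fp\,e^{-sx}dx
=\Gamma(-s-1)\int_0^1\frac{1-r^{s+1}-(1-r)^{s+1}}{r^{3/2}}\,dr
=\Gamma(-s-1)\Bigl[\frac{2\sqrt\pi\,\Gamma(s+2)}{\Gamma(s+\frac32)}
-\frac{2(s+1)}{s+\frac12}\Bigr].
\]
By the reflection formula the ratio of the second transform to the first is
$4k(s)$. This proves (\ref{K}) for loops of one length. The general case follows
by dilation and superposition, the interchange of integrals being allowed by
$|w(x+y)-w(x)|\le(e^{|y|/2}-1)w(x)$.

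We now choose the units of $n$ and $t$ so that $a=1/(4\pi)$ and $b=1/4$.
Multiplying (\ref{cont}) by $(e_p/l)'$ and integrating over $l$ gives
\begin{equation}
\Phi(p,t)-\Phi(p,0)=p\int_0^t(w^2-Kw)\,dt'-p\Lambda(t).
\label{evol}
\end{equation}
Conversely, (\ref{evol}) implies (\ref{cont}) by uniqueness of the Laplace
transform. In particular, $n$ is stationary with flux $P$ if and only if
\begin{equation}
w^2-Kw=P .
\label{stat}
\end{equation}
For constant $w$ this gives (\ref{J}). In the present units
$J(c)=c(c-C_*)$ and $C_*=2\ln2<\pi/2$. The bound (\ref{F}) reads
$0\le Kw\le\pi w$. We shall need four further facts.

\textit{Compactness.} Since $\mathcal L(l)\le\psi(1/l)/(1-e^{-1})$, we have
$\mathcal C\le3\sup w$. By Helly's theorem, a sequence of distributions with
uniformly bounded $w$ has a subsequence along which $\mathcal L$ converges to
the tail of a distribution at all its points of continuity. By dominated
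convergence $\Phi$, $w$, the derivatives of $w$, and $Kw$ then converge locally
uniformly. If $w$ tends to a constant $c$, then $\mathcal C(l)\to c$.

\textit{Averaging.} Let $w$ be bounded for $x\le0$. For any interval
$I\subset(-\infty,0]$,
\[
\Bigl|\int_I[w(x+y)-w(x)]\,dx\Bigr|\le2|y|e^{|y|/2}\sup_{x\le0}w .
\]
Hence, uniformly in $I$,
\begin{equation}
\int_I(w^2-Kw)\,dx=\int_IJ(w)\,dx+O(1).
\label{avg}
\end{equation}

\textit{Convexity.} Let $v$ be bounded with bounded derivatives, and let $\eta$
be smooth and convex. Integration by parts in (\ref{K}) gives
\begin{equation}
\eta'(v)Kv'-(K\eta(v))'=D_\eta\equiv\int\kappa'(y)\bigl\{\eta(v(x+y))-\eta(v(x))
-\eta'(v(x))[v(x+y)-v(x)]\bigr\}dy\ge0 .
\label{conv}
\end{equation}

\textit{Contact.} Put $N[w]=\partial_p[p(w^2-Kw)]=(1+\partial_x)(w^2-Kw)$.
Suppose that $v=w_1-w_2\le0$ everywhere and $v(x_0)=0$; growth like $e^{|x|/2}$
is allowed. Then $v'(x_0)=0$, the quadratic terms cancel, and at $x_0$
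\begin{equation}
N[w_1]-N[w_2]=-K(v+v')=\int(\kappa'-\kappa)(y)\,v(x_0+y)\,dy\le0 .
\label{contact}
\end{equation}
Our comparison functions have the form $c+z+\zeta$, with $c$ constant,
$z\propto e^{sx}$ and $\zeta\propto e^{-x/2}$. For them (\ref{k}) gives
\begin{equation}
N=J(c)+z\bigl[(1+s)(2c-k(s))+(1+2s)z\bigr]
+\zeta\bigl[c+(1+2s)z-\tfrac\pi2\bigr].
\label{N}
\end{equation}

\medskip
{\large Classification of Stationary States.} Equation (\ref{stat}) describes a
standing shock of a Burgers equation with nonlocal viscosity. We apply to it the
entropy and $L^1$ arguments developed for scalar conservation laws
\cite{Kruzhkov,Alibaud}.

Any solution is bounded, since $w^2\le\pi w+P$. Take $\eta(v)=v^2$ in
(\ref{conv}) and use $Kw'=2ww'$. The bounded function
$H=\frac43w^3-K(w^2)$ then satisfies
\[
H'(x)=\int\kappa'(y)\,[w(x+y)-w(x)]^2dy\ge0 ,
\]
so the right side is integrable over $x$. By Fatou's lemma, every limit of
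translates $w(\cdot+x_j)$ with $|x_j|\to\infty$ is a constant $c$. By
(\ref{stat}), $J(c)=P$. It follows that $P\ge-P_{\max}$. As the roots are
isolated, the limits $w(\pm\infty)$ exist and belong to $\{C_-,C_+\}$.

At an end where $w\to c$ we have $H\to\frac43c^3-C_*c^2$. Since
$C_*=C_++C_-$, the value of this cubic at $C_+$ exceeds its value at $C_-$ by
$(C_+-C_-)^3/3$. For nonconstant $w$ the function $H$ is strictly increasing, so
that
\begin{equation}
w(-\infty)=C_-<C_+=w(+\infty).
\label{ends}
\end{equation}
Because $w\ge0$, this is possible only for $-P_{\max}<P\le0$.

Next let $w_1,w_2$ be nonconstant solutions with the same $P$. Translate them so
that both equal $C_*/2$ at $x=0$. Put $v=w_1-w_2$ and $q=w_1+w_2$, so that
$Kv=qv$. For $\eta(v)=\sqrt{v^2+\delta^2}-\delta$, relation (\ref{conv}) becomes
\[
(q\eta-K\eta)'=D_\eta-q'(v\eta'-\eta),\qquad 0\le v\eta'-\eta\le\delta .
\]
Integrate over $[-X,X]$, let $\delta\to0$, and then let $X\to\infty$. The
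boundary terms tend to zero uniformly in $\delta$, because $v,v'\to0$ at both
ends, $\eta(0)=0$ and $|\eta'|\le1$. Fatou's lemma gives
\[
\iint\kappa'(y)\bigl[\,|v(x+y)|-v(x+y)\,\mathrm{sgn}\,v(x)\bigr]dx\,dy=0 .
\]
Thus $v$ does not change sign, and $v(0)=v'(0)=0$. Then
$0=Kv'(0)=-\int\kappa'v\,dy$, and $v\equiv0$. There is therefore at most one
crossover up to dilation.

\medskip
{\large Existence of the Crossover.} It is not enough to solve (\ref{stat}),
since $w$ must come from a nonnegative $n$. We work with distributions
throughout and first construct one implicit time step.

\textit{Let $-P_{\max}<P\le0$, $C_-<c\le C_+$ and $h>0$. For any distribution
$n_0$ with $w_0\le c$ there is a distribution $n$ with $w\le c$ and}
\begin{equation}
\Phi-\Phi_0=hp\,(w^2-Kw-P).
\label{step}
\end{equation}

Let $n_R$ be the part of $n_0$ in $[1/R,R]$. Introduce the source
$\sigma=n_R/h+|P|\delta(l-R)/R$ and put $S=\int l\sigma\,dl$. For $M>R$ confine
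the loops to $[1/M,M]$: forbid breakdowns with a daughter shorter than $1/M$,
and give a fusion product the length $\min(l_1+l_2,M)$. Call the resulting
collision integral $Q_M$.

The nonnegative measures on $[1/M,M]$ with $\int l\,n\,dl\le hS$ form a convex,
weakly compact set, on which all loss rates are bounded. For small $\tau$ the
weakly continuous map $n\mapsto n+\tau[Q_M(n)+\sigma-n/h]$ preserves this set.
The Schauder--Tychonoff theorem gives a solution of $n/h=Q_M(n)+\sigma$.

Testing this equation with $1-e^{-pl}$ yields $a\psi^2\le bF+pS$. Hence
$w^2\le\pi w+S$, and $w$ is bounded uniformly in $M$. Now test with $e_p$. The
forbidden breakdowns change $F$ by at most $2\sqrt2\,p\psi/\sqrt M$. Let
$G_M=a\iint(l_1+l_2-M)_+l_1l_2\,n(l_1)n(l_2)\,dl_1dl_2\le S$ be the rate of loss
of length in fusions. This loss lowers the fusion term by an amount between
$p(1-e^{-pM})G_M$ and $pG_M$. Along a subsequence $M\to\infty$ we obtain a
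distribution with $\psi\le hS$ and a number $G\ge0$ such that
\begin{equation}
(\Phi-\Phi_R)/h=p\,(w^2-Kw-G)+|P|\,e_p(R)/R .
\label{stepR}
\end{equation}
Differentiation in $p$ gives $2\sqrt{\pi p}\,(w-w_R)/h\le N[w]-P$.

Suppose that $g=\sup_p\sqrt p\,(w-c)>0$. The supremum is attained, since $\psi$
is bounded and $\psi(0)=0$. There $w$ touches $c+ge^{-x/2}$ from below, so
(\ref{contact}) and (\ref{N}) give $N[w]\le J(c)\le P$. This contradicts
$w>c\ge w_R$. Hence $w\le c$.

As $p\to0$, equation (\ref{stepR}) gives $w^2-Kw\to G$. But $J(w)\le0$, because
$0\le w\le C_*$, so (\ref{avg}) forces $G=0$. A subsequence $R\to\infty$ now
gives (\ref{step}).

We apply this with $h=1$ and $w_0\equiv c=C_+-\delta$, for small $\delta>0$.
The solution obeys
\[
2\sqrt{\pi p}\,(w-c)=N[w]-P .
\]
Since $N[w]$ is bounded, $w(+\infty)=c$. Put $c'=C_+-2\delta$. If
$g=\sup_p\sqrt p\,(c'-w)$ is positive, it is attained. At that point
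$N[w]\ge J(c')$ by (\ref{contact}) and (\ref{N}), whence
$2\sqrt\pi\,g\le P-J(c')$. In either case
\begin{equation}
w\ge C_+-2\delta-O(\delta)/\sqrt p .
\label{lower}
\end{equation}
On the other hand, (\ref{step}) gives $w^2-Kw-P=O(e^{x/2})$ uniformly in
$\delta$. If $w$ exceeded $C_*/2$ everywhere, we would have
$J(w)\le J(c)<P$, contrary to (\ref{avg}). So $w(x_\delta)=C_*/2$ for some
$x_\delta$, and (\ref{lower}) shows that $x_\delta\to-\infty$ as $\delta\to0$.

By compactness, a subsequence of the translates $w(\cdot+x_\delta)$ converges to
the transform of a distribution. The limit solves (\ref{stat}) and has
$w(0)=C_*/2$. It is not constant, because $J(C_*/2)=-P_{\max}\ne P$. This is the
crossover in (\ref{list}).

\medskip
{\large Analyticity and the Exponential Cut-off.} By (\ref{w}), a stationary $w$
is analytic and bounded for $|\mathrm{Im}\,x|<\pi/2$, and (\ref{stat}) holds
there. If $\pi/4\le\mathrm{Im}\,x<\pi/2$, the inequality
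$\mathrm{Re}\,\psi\ge0$ gives $|2w-i\pi|\ge\pi\sin(\pi/8)>1$.

The principal value of $\int\kappa\,dy$ is $2\ln2$, so $Kw$ is the principal
value of $\int\kappa(y)w(x+y)dy$. Lower the contour by a small $\epsilon$,
continuing $\kappa$ from each half-line. For the above $x$ we find
\[
w^2-i\pi w=P+\int_{\mathbb R-i\epsilon}\kappa(y)w(x+y)\,dy
+\int_0^{-i\epsilon}\frac{w(x+y)}{\sqrt{1-e^{-y}}}\,dy .
\]
Let $\mu_m$ be the supremum of $|w^{(m)}|/m!$ over
$|\mathrm{Im}\,x|\le\theta$, where $\pi/4<\theta<\pi/2$. In the $m$th Taylor
coefficient of this identity, the first integral is at most
$\mathrm{const}\cdot\epsilon^{-m}$ by Cauchy's estimate. The second is at most
$\mu_m/2$ for small $\epsilon$. Cauchy's estimate also covers
$|\mathrm{Im}\,x|\le\pi/4$, and conjugation covers the rest of the strip. Thus
\[
\mu_m\le Z\Bigl(\epsilon^{-m}+\sum_{j=1}^{m-1}\mu_j\mu_{m-j}\Bigr),\qquad m\ge1,
\]
with $Z$ and $\epsilon$ independent of $\theta$. The $\mu_m$ are then majorized
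by the Taylor coefficients of the root $Y(r)$ of $Y=Z[Y^2+r/(\epsilon-r)]$ with
$Y(0)=0$. Hence $w$ extends boundedly to a strictly wider strip.

The Laplace transform $\psi/p$ of $\mathcal L$ can now be inverted along two
rays in the left half-plane. This shows that $\mathcal C(l)$ is analytic and
bounded in a sector around the positive axis. So
$l^{5/2}n=\mathcal C-2l\mathcal C'$ is analytic. For the crossover,
(\ref{ends}) and compactness give $\mathcal C(0+)=C_+$ and
$\mathcal C(\infty)=C_-$. Vitali's theorem gives $l\mathcal C'\to0$ at both
ends, and the limits of $f_P$ follow.

Finally let $P=0$, so that $P_f=P_b$. For $R\ge3$ put
\[
\chi(l)=e^{\min(l,R)}-1,\qquad \phi(l)=\int_0^l\chi\,dl',\qquad
E(R)=\int\chi\,l\,n\,dl .
\]
Since $\phi/l$ increases, Tonelli's theorem shows that the fusion and breakdown
integrals of $\Delta\phi$ are equal. We have
$0\le\Delta\phi\le\chi(l_1)\chi(l_2)$. For $l_1\le1$ and $l=l_1+l_2\ge3$ we also
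have $\Delta\phi\ge l_1(e^{\min(l,R)-1}-e)\ge l_1\chi(l)/5$. Therefore
\[
E(R)^2\ge\tfrac{2\pi}5\,[E(R)-E(3)]\ge E(R)-E(3).
\]
As $w(-\infty)=0$, a dilation makes $\psi(1)$ so small that $E(3)<1/4$. The
continuous function $E(R)$ can then never equal $1/2$. Letting $R\to\infty$
gives $\int(e^l-1)\,l\,n\,dl\le1/2$. This completes the proof of A.

\medskip
{\large Decay of the Tangle and Formation of Infinite Lines.} To prove (B1),
iterate (\ref{step}) with $c=C_+$. All iterates obey $w\le C_+$, and each step
changes $\psi$ by $h(N[w]-P)=O(h)$, uniformly in $p$. By the Arzel\`a--Ascoli
theorem and compactness, a subsequence $h\to0$ converges to a solution of
(\ref{evol}) with $\Lambda=Pt$.

For any solution, differentiation of (\ref{evol}) gives, in time-integrated
form,
\begin{equation}
2\sqrt{\pi p}\;\partial_tw=N[w]-P_\infty .
\label{wt}
\end{equation}
Both $w$ and $N[w]$ are continuous in $(x,t)$. Call $W$ an upper barrier if
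$2\sqrt{\pi p}\,\partial_tW>N[W]-P$. When $P_\infty\ge P$, a solution lying
below an upper barrier has no first contact with it at finite $x$. Indeed,
(\ref{wt}) and (\ref{contact}) would give the opposite inequality at that point.
The same holds for lower barriers with all inequalities reversed.

Take $0\le c\le\pi/2$ with $d=|J(c)-P|>0$. Put $\gamma=d/(8\sqrt\pi)$, and fix
$\lambda$ so large that $3cz+2z^2\le d/4+2\sqrt\pi\lambda z^2$ for all $z$. For
$t<\rho/\lambda$ consider
\[
W_\pm=c\pm(z+\zeta),\qquad z=\frac{\sqrt p}{\rho-\lambda t},\qquad
\zeta=\frac{g(t)}{\sqrt p}.
\]
Here $g$ is a smooth positive approximation from above to $(g_0-\gamma t)_+$,
with $\dot g\ge-\gamma$. By (\ref{N}) with $s=1/2$,
\[
N[W_+]\le J(c)+3cz+2z^2+2z\zeta,\qquad N[W_-]\ge J(c)-3cz,
\]
while $\pm2\sqrt{\pi p}\,\partial_tW_\pm\ge2\sqrt\pi\lambda z^2-d/4$. So $W_-$
is a lower barrier if $J(c)>P$. Likewise $W_+$ is an upper barrier if $J(c)<P$
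and $2z\zeta=2g/(\rho-\lambda t)\le d/4$.

For (B2), choose $c\in(C_-,C_+)$ above $\limsup_{l\to0}\mathcal C(l,0)$. By
(\ref{w}), $w(x,0)<c+g_0/\sqrt p$ for some $g_0$. By Dini's theorem, $\psi\to0$
as $p\to0$ and $\psi/p\to0$ as $p\to\infty$, uniformly on finite time intervals.
A first contact with $W_+$ could thus occur only at finite $x$, where it is
excluded. Letting $\rho\to\infty$ and $g\to(g_0-\gamma t)_+$, we obtain $w\le c$
for $t\ge g_0/\gamma$. We now count time from this moment.

Consider $W=C_-+z+\zeta$ with $z\le c-C_-$. At $s=0$ the two brackets in
(\ref{N}) are at most $c-C_+<0$ and $c-\pi/2<0$. Fix a small $s>0$ for which
both are at most $-\alpha<0$, and take $\nu>0$ with $4\sqrt\pi\,s\nu<\alpha$.
Set
\[
z=(c-C_-)\Bigl(\frac{p}{\nu^2t^2}\Bigr)^s,\qquad \zeta=\frac g{\sqrt p},
\]
with constant $g>0$. For small $t$ we have $W>c\ge w$ everywhere. A contact
requires $W\le c$. This confines $x$ to a bounded set, and gives $z\le c-C_-$
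and $\sqrt p\le\nu t$. At such a point
\[
2\sqrt{\pi p}\,\partial_tW\ge-4\sqrt\pi\,s\nu z>-\alpha z\ge N[W]-P,
\]
so no contact occurs.

If $C_->0$, take instead $z=-C_-(p/\nu^2t^2)^s$ and $g<0$. A contact now requires
$W\ge0$, so again $\sqrt p\le\nu t$, and the last chain of inequalities is
reversed. If $C_-=0$, no lower barrier is needed. Letting $g\to0$ we obtain
\begin{equation}
|w(x,t)-C_-|\le C_*\Bigl(\frac p{\nu^2t^2}\Bigr)^s .
\label{decay}
\end{equation}
Compactness, applied to the dilates, turns this into (B2).

For (B3), choose $c$ with $C_+<c<\min(C,\pi/2)$. Take $W_-$ with $g_0=1$,
$t_0=1/\gamma$ and $\rho=\lambda(t_0+2)$. For $t\le t_0+1$ it is negative outside
a bounded interval of $x$, and at $t=0$ this interval can be chosen depending
only on $c$ and $P$. A dilation, with the corresponding rescaling of time,
centers the given range of $l$ at $l=1$ on the logarithmic scale. For large
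$\Theta$, formula (\ref{w}) then gives $w>W_-$ at $t=0$. Hence
$w\ge c-\sqrt p/\lambda$ for $t_0\le t\le t_0+1$.

Let $\bar w$ be the average of $w$ over this time interval. Since
$\Phi/p\le\psi\to0$, equation (\ref{evol}) and Jensen's inequality give
$\bar w^2-K\bar w\le P+o(1)$ as $x\to-\infty$. As $K\bar w\le\pi\bar w$, the
function $\bar w$ is bounded for $x\le0$. Now (\ref{avg}) yields $J(c)\le P$,
which is false. This proves B.

\medskip
{\large Rates with Detailed Balance.} The method also applies to
$B=\frac b2(l_1+l_2)^{5/2}(l_1l_2)^{-3/2}$, which is the rate of \cite{CKS} with
its regularization removed. After symmetrization in $l_1,l_2$ it lies between
$1$ and $\sqrt2$ times the rate (\ref{AB}), so the direct estimates change only
by constants. The calculation following (\ref{k}) now gives
\[
k(s)=\pi\,\frac{\Gamma(1-s)\Gamma(s+\frac32)}{\Gamma(\frac12-s)\Gamma(s+2)} .
\]
By the reflection and Stirling formulas, this function is bounded on the circles
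$|s|=j+\frac14$. Its poles $s=j$ and $s=-j-\frac12$, $j\ge1$, have the positive
bounded residues
\[
r_j=\frac{\Gamma(j+\frac12)\Gamma(j+\frac32)}{\Gamma(j)\Gamma(j+2)},\qquad
r_j'=\frac{j+1}{j-\frac12}\,r_j .
\]
Expansion in partial fractions gives (\ref{K}) with $\pi/2$ in place of
$2\ln2$. The kernel is $-\sum r_je^{-jy}$ for $y>0$ and
$\sum r_j'e^{(j+1/2)y}$ for $y<0$. The signs (\ref{signs}) and the values
$k(\pm\frac12)$ are unchanged.

Hence A, (B1) and (B2) hold with $C_*=b/(2a)$ and $P_{\max}=\pi b^2/(4a)$, except
that we do not claim analyticity and state the limits $C_\pm$ for $\mathcal C$.
In particular, the thermal distributions $C_*l^{-5/2}e^{-\beta l}$, $\beta\ge0$,
are the only nonzero stationary states without flux.

Here the threshold can also be seen in closed form. For
$n=Cl^{-5/2}e^{-\tau^2l}$ put $u=\sqrt{p+\tau^2}-\tau$. Then
$\psi=2\sqrt\pi\,Cu$ and $F=2\pi Cu^2$. The equation
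$\partial_t\psi=\partial_p(a\psi^2-bF)$ reduces to
$\dot\tau=\sqrt\pi\,(b-2aC)$. For $C<C_*$ the cut-off length shrinks as
$t^{-2}$, and for $C>C_*$ it becomes infinite in finite time.

\medskip
{\large Vortex Line Density.} We return to the rates (\ref{AB}). The density of
the tangle was estimated in \cite{N06} from the state $C_*l^{-5/2}$. By B, any
reduction of its amplitude leads, without pumping, to the transfer of the length
to arbitrarily small loops, as Feynman expected. Any increase over a
sufficiently wide range of sizes makes evolution without infinite lines
impossible. A pumped tangle below the threshold settles on the lower branch.
With the prescription of \cite{N06}, which counts the loops longer than $\xi_0$,
its density is
\[
\mathcal L(\xi_0)=\frac{2\ln2}{\pi}\frac{b_s}{b_m\xi_0^2}
\Bigl(1-\sqrt{1-|P|/P_{\max}}\Bigr),\qquad
P_{\max}=\frac{2\ln^22}{\pi}\frac{b_s^2V_l}{b_m\xi_0^3}.
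\]
This is less than half of the value for the zero flux state.

These conclusions concern the scale invariant equation at fixed $V_l$ and
$\xi_0$. They do not conflict with the stable equilibria of \cite{CKS,MSS},
where the regularization suppresses breakdown into very small loops. We have not
studied uniqueness for the initial value problem, nor existence after infinite
lines appear. Statements (B2) and (B3) hold for every solution and need neither.

\medskip
In summary, we reduced the rate equation to a nonlocal Burgers equation with a
monotone kernel, and obtained the following results. (i) The stationary states
are the power laws $Cl^{-5/2}$ and, for each flux in $(-P_{\max},0]$, one
crossover up to dilation. (ii) No stationary cascade toward small loops carries
more than $P_{\max}$. (iii) Below this limit the lower power law attracts, and
the upper one, which includes the state with compensating fluxes, is a sharp
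threshold.

\begin{thebibliography}{99}
\bibitem{Feynman} R.~P. Feynman, in \textit{Progress in Low Temperature
Physics}, Vol.~I, edited by C.~J. Gorter (North-Holland, Amsterdam, 1955), p.~17.

\bibitem{CKS} E.~J. Copeland, T.~W.~B. Kibble and D.~A. Steer, Phys. Rev. D
\textbf{58}, 043508 (1998).

\bibitem{MSS} J. Magueijo, H. Sandvik and D.~A. Steer, arXiv:astro-ph/9905363.

\bibitem{Frey} A.~R. Frey, R. Mahanta, A. Maharana, F. Muia, F. Quevedo and
G. Villa, arXiv:2310.11494.

\bibitem{N06} S.~K. Nemirovskii, Phys. Rev. Lett. \textbf{96}, 015301 (2006).

\bibitem{N08} S.~K. Nemirovskii, Phys. Rev. B \textbf{77}, 214509 (2008);
arXiv:0802.0651.

\bibitem{FLNV} M.~A. Ferreira, J. Lukkarinen, A. Nota and J.~J.~L.
Vel\'azquez, arXiv:2207.09518.

\bibitem{Laurencot} Ph. Lauren\c{c}ot, arXiv:1904.01868.

\bibitem{DLP} P. Degond, J.-G. Liu and R.~L. Pego, J. Nonlinear Sci.
\textbf{27}, 379 (2017).

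\bibitem{TV} H.~V. Tran and T.-S. Van, Comm. Pure Appl. Math. \textbf{75},
1292 (2022).

\bibitem{CRZ} C. Connaughton, R. Rajesh and O. Zaboronski, Phys. Rev. E
\textbf{69}, 061114 (2004).

\bibitem{MP} G. Menon and R.~L. Pego, Comm. Pure Appl. Math. \textbf{57},
1197 (2004).

\bibitem{Kruzhkov} S.~N. Kruzhkov, Math. USSR Sbornik \textbf{10}, 217 (1970).

\bibitem{Alibaud} N. Alibaud, J. Evol. Equ. \textbf{7}, 145 (2007).
\end{thebibliography}

\end{document}
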